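# Functions with average smoothness in high dimension: covers, synchronization, and learning

Claude

*Autonomous unpublished manuscript*

## Abstract

Known bounds for learning functions of small average slope count the small balls needed to cover the domain, so they are exponential in the dimension. We show that a learner who can denoise its inputs need only count log-concave pieces.

Suppose that a distribution on $\mathbb R^d$ is dominated by a sum of $k$ log-concave measures of bounded covariance, and is observed with Gaussian noise. Given a black-box denoiser, and no description of the pieces, we agnostically learn the functions of bounded average slope in time quasi-polynomial in $kd$. For a single log-concave distribution no noise is needed, and the same algorithm learns all functions with $\mathbb E|\nabla f|\le L$ in time $(d/\varepsilon)^{O(L^2\varepsilon^{-2}\log(1/\varepsilon))}$. This extends the surface area bound for Gaussian inputs to every log-concave distribution, which low-degree polynomials cannot do. Finally, we show that access to the distribution matters: without it and without noise, two pieces already force $e^{\Omega(\sqrt d)}$ samples.

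## 1 Introduction

Ashlagi, Gottlieb and Kontorovich [3] proposed measuring the complexity of a function by its mean local slope under the sampling distribution. They showed that this mean can replace the Lipschitz constant in the classical sample complexity of roughly $L^d$. Their result improves the base of the exponential and leaves the exponent in place.

The exponent arises from covering the domain by balls on which the target is nearly constant. This can be very wasteful. Covering most of the standard Gaussian measure takes exponentially many unit balls, yet functions of bounded average gradient are learnable under it in polynomial time [22]. That result rests on approximation by low-degree polynomials, which fails already for a product of two-sided exponential distributions (Appendix B). Real data may also be multimodal and have non-convex support.

We therefore keep the idea of a cover and change what is counted. Our pieces are arbitrary log-concave measures of bounded covariance. A single piece can have diameter $\sqrt d$ or more, and the target can vary across it in a complicated way.

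### 1.1 Our contributions

We give one learning algorithm. In addition to random examples, it uses a *denoiser*: a routine for the conditional mean of a data point given a noisy copy of it. This is the object that a diffusion model is trained to compute. For the uniform measure on a convex body, it can be computed from a membership oracle.

The algorithm has a risk bound that holds for every noisy input distribution and is expressed through a quantity measurable on unlabeled data. We bound this quantity in two settings. For noisy distributions covered by $k$ pieces, the running time is quasi-polynomial in $kd$. For a log-concave distribution it is polynomial in $d$, with the exponent known for the Gaussian.

A distinctive point of [3] is that the function class depends on a distribution unknown to the learner. We prove that in high dimension this ignorance can cost a factor of $e^{\Omega(\sqrt d)}$, even for a mixture of two truncated Gaussians. We do not settle whether examples alone suffice for polynomial-time learning under a *single* log-concave distribution.

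### 1.2 Related work

Hanneke, Kontorovich and Kornowski [17, 18] sharpened the bounds of [3] and gave an efficient agnostic learner. Their bounds are governed by the covering numbers of the domain.

For Gaussian inputs, Klivans, O'Donnell and Servedio [22] learn sets of surface area $L$ agnostically in time $d^{O(L^2/\varepsilon^4)}$. Pesenti, Slot and Wiedmer [28] improved the exponent to $O(L^2\varepsilon^{-2}\log(1/\varepsilon))$, which is nearly optimal for statistical query algorithms [13]. Bizeul and Klartag [6] studied Lipschitz regression under log-concave measures, assuming a rate of polynomial approximation. They then proved the Gaussian rate for *strongly* log-concave measures, and showed that this rate forces a log-Sobolev inequality [7]. Their estimator needs no denoiser, but the rate is unavailable for general log-concave measures.

Kanade and Mossel [20] proposed replacing the Fourier basis by the eigenvectors of a Markov chain that the learner can simulate. Our access model is in the same spirit. Smoothed analysis has been applied to concepts of low intrinsic dimension [10], and denoisers have been learned from samples for Gaussian mixtures [12, 15]. To our knowledge, no subexponential learner was known for covers by general log-concave pieces.

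Several of our tools are borrowed. Lemma 4 applies the Helffer–Sjöstrand method [19] to synchronization by noise [14], and we claim no novelty for it. Steering one path into another by a change of measure is due to Arnaudon, Thalmaier and Wang [2]; see [1] for discrete time. We use the resulting weights as random features in the sense of [29]. The cumulant estimate in Lemma 2 is the Appell polynomial argument familiar from work on the Kannan–Lovász–Simonovits (KLS) problem [5, 8]. Our lower bound uses Nazarov's random polytopes [27]; related lower bounds for learning convex sets appear in [16, 22].

### 1.3 Definitions and preliminaries

**Conventions.** We work in Euclidean $\mathbb R^d$ with $d\ge2$, and assume $L\ge1$, $0<\varepsilon\le\frac12$ and $0<\sigma\le1$. Tensors carry the Hilbert–Schmidt norm. The letter $C$ denotes universal constants, and $Z$ a standard Gaussian vector. A measure and its density share a symbol. Running times count arithmetic operations and oracle calls.

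**Local and average slope.** Following [3], the slope of $f:\mathbb R^d\to[0,1]$ at $x$ is
$$\Lambda_f(x)=\sup_{y\ne x}\frac{|f(x)-f(y)|}{|x-y|}.$$
The strong class $\overline{\mathrm{Lip}}_L(\mu)$ is defined by $\mathbb E_\mu\Lambda_f\le L$. The larger weak class $\widetilde{\mathrm{Lip}}_L(\mu)$ is defined by $\sup_{u>0}u\,\mu(\Lambda_f\ge u)\le L$.

We also let $\mathrm{BV}_L(\mu)$ be the $L_1(\mu)$-closure of the smooth Lipschitz functions $f:\mathbb R^d\to[0,1]$ with $\mathbb E_\mu|\nabla f|\le L$. When $\mu$ has a density, this class contains the strong class and the sets of surface area at most $L$. It also approximates the weak class (Appendix B).

**Risk.** The examples $(X,Y)\in\mathbb R^d\times[0,1]$ are i.i.d., and $R(f)=\mathbb E|f(X)-Y|$. An algorithm *learns* a class $\mathcal F$ to accuracy $\varepsilon$ if, for every conditional law of the labels, its output satisfies
$$\mathbb E R(\hat f)\le\inf_{f\in\mathcal F}R(f)+\varepsilon.$$
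Repetition and validation turn this into a high-probability guarantee. For binary labels, rounding $\hat f$ at a uniform random threshold gives a classifier with the same expected risk. Our time bounds include the cost of evaluating $\hat f$.

**Log-concave covers.** A *piece* is a log-concave probability measure, possibly degenerate, with covariance at most $I$. A probability measure $\mu$ is *covered by $k$ pieces* if
$$\mu\le\mu_1+\dots+\mu_k$$
for some pieces $\mu_i$, with repetition allowed. Every mixture of $k$ pieces qualifies, whatever its weights and overlaps. So does a piece conditioned on an arbitrary event of probability at least $1/k$.

**Noise and denoisers.** The *$\sigma$-smoothing* of $\mu$ is the law $\nu=e^{-V}$ of $X+\sigma Z$, where $X\sim\mu$. We have
$$\nabla V(y)=\sigma^{-2}\big(y-\mathbb E[X\mid X+\sigma Z=y]\big).$$
Accordingly, a *$\zeta$-denoiser* for $\mu$ at level $\sigma$ is an oracle for a measurable map $b$ with $\sup_y|b(y)-\nabla V(y)|\le\zeta$. In each of our theorems, $1/\zeta$ obeys the same bound as the running time.

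By the KLS theorem [5, 8], every smoothed piece has Poincaré constant at most a universal constant $\kappa\ge1$.

**The Langevin diffusion.** The diffusion associated with $\nu=e^{-V}$ is
$$dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dB_t.$$
Its semigroup $P_t$ is self-adjoint on $L_2(\nu)$, with generator $\mathcal L=\Delta-\nabla V\cdot\nabla$.

**Miscellanea.** The standard facts (F1)–(F6) are stated in Appendix A.

## 2 Main results and roadmap

**Structure of covered distributions.** A smoothed distribution covered by $k$ pieces can be far from log-concave. Theorem 1 shows that its gradient field is nevertheless close to that of a single piece, throughout a large neighborhood of the piece's typical points. The error is polylogarithmic in $kd$, while the fields themselves can have norm $\sqrt d$ or more. The reason is a rigidity property of two smoothed pieces: where their gradient fields differ greatly, one density is overwhelmingly larger than the other (Lemma 3).

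**Synchronization.** Two copies of the Langevin diffusion of a smoothed piece, driven by the same noise, come together in time $O(\log d)$ (Lemma 4). By Theorem 1, two paths of the covered distribution that start in the same piece end at polylogarithmic distance.

**Optimization and learning.** An average-smooth function is close to $P_{2T}h$, where $\|h\|_\infty$ is only exponential in $T$ (Lemma 6). We express $P_{2T}h(x)$ as an average over paths from a fixed anchor, in which only the weight of a path depends on $x$. These weights are our features. Theorem 5 is the resulting risk bound. It gives our two main results: running time
$$\exp\Big(\mathrm{poly}\big(\log(kd),L,1/\varepsilon,1/\sigma\big)\Big)$$
for noisy covered distributions (Theorem 8), and
$$(d/\varepsilon)^{O(L^2\varepsilon^{-2}\log(1/\varepsilon))}$$
for log-concave ones (Theorem 9).

**The price of not knowing the distribution.** The second bound extends to mixtures with known components (Corollary 12). With examples alone, two components require $e^{\Omega(\sqrt d)}$ samples (Theorem 13).

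## 3 Log-concave covers

Fix $\varepsilon$ and $\sigma$. We call $\nu=e^{-V}$ *$(k,\Gamma)$-locally convex* if there are $\sigma$-smoothed pieces $\nu_i=e^{-V_i}$ and disjoint Borel sets $A_1,\dots,A_k$, of total $\nu$-mass at least $1-\varepsilon$, such that:

- (a) $\nu\le k\nu_i$ on $A_i$;
- (b) $|\nabla V(y)-\nabla V_i(y)|\le\Gamma\rho^2$ whenever $\rho\ge1$ and $\operatorname{dist}(y,A_i)\le\rho$.

A smoothed piece is $(1,0)$-locally convex.

**Theorem 1 (Local convexity).** *If $\mu$ is covered by $k$ pieces, then its $\sigma$-smoothing is $(k,\Gamma)$-locally convex with $\Gamma=C\sigma^{-6}\log^6(kd/\varepsilon)$.*

The proof uses two lemmas about a pair of smoothed pieces $\nu_1,\nu_2$. Put
$$g=\log(\nu_1/\nu_2)=V_2-V_1,\qquad s=\lceil\log_2d\rceil+2.$$

**Lemma 2 (Reverse Poincaré inequality).** *Let $\pi=e^{-U}$ be any probability measure with $U$ smooth and $0\preceq\nabla^2U\preceq\sigma^{-2}I$. Then*
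$$\|\nabla g\|_{L_2(\pi)}\le\frac{3s\sqrt{\operatorname{Var}_\pi g}+1}{\sigma}.$$

*Proof.* We first show that, at every point,
$$\|\nabla^jg\|\le2\sqrt d\,(j-1)!\,\sigma^{-j},\qquad j\ge2.\tag{1}$$
The tensor $\nabla^jg(y)$ is $\sigma^{-2j}$ times the difference between the $j$-th cumulant tensors of the two laws of $X$ given $X+\sigma Z=y$. By (F2), each of these laws has Poincaré constant at most $\sigma^2$.

Fix one of them, and let $G_j(x)$ be the $j$-th derivative of $e^{\langle\theta,x\rangle}/\mathbb Ee^{\langle\theta,X\rangle}$ at $\theta=0$. Then $\mathbb EG_j=0$ for $j\ge1$. For a symmetric tensor $S$,
$$\partial_i\langle G_j,S\rangle=j\langle G_{j-1},S(e_i,\cdot)\rangle.$$
The Poincaré inequality and induction give $\|\langle G_j,S\rangle\|_{L_2}\le j!\,\sigma^j\|S\|$. The $i$-th slice of the $j$-th cumulant tensor is $\operatorname{Cov}(X_i,G_{j-1})$, so its norm is at most $(j-1)!\,\sigma^j$. This proves (1).

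Now put $a_0=\sqrt{\operatorname{Var}_\pi g}$ and $a_j=\|\nabla^jg\|_{L_2(\pi)}$. For the generator $\mathcal L$ of $\pi$, Bochner's formula gives
$$\|\mathcal L\varphi\|^2=\|\nabla^2\varphi\|^2+\mathbb E_\pi\langle\nabla^2U\,\nabla\varphi,\nabla\varphi\rangle\le\|\nabla^2\varphi\|^2+\sigma^{-2}\|\nabla\varphi\|^2.$$
We also have $\|\nabla\varphi\|^2\le\|\varphi-\mathbb E_\pi\varphi\|\,\|\mathcal L\varphi\|$. Both apply to the entries of $\nabla^{j-1}g$, because these and their derivatives grow polynomially and $\pi$ has exponential tails. Summing over entries,
$$a_j^2\le a_{j-1}(a_{j+1}+a_j/\sigma),\qquad\text{that is,}\qquad\frac{a_{j+1}}{a_j}\ge\frac{a_j}{a_{j-1}}-\frac1\sigma.$$

If $a_1\le3sa_0/\sigma$, we are done. Otherwise the first $s$ ratios all exceed $2s/\sigma$, so $a_s\ge a_1(2s/\sigma)^{s-1}$. By (1), $a_1\le2^{2-s}\sqrt d/\sigma\le1/\sigma$. ∎

**Lemma 3 (Rigidity of two pieces).** *Let $\omega\ge1$ and $\Theta=C(\omega+s^2)/\sigma^2$, with $C$ large enough. With $\nu_1$-probability at least $1-4e^{-\omega}$,*
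$$|\nabla g|\le\Theta\,(1+g_+)^{2/3}.\tag{2}$$

*Proof.* The function $\psi=|\nabla g|$ is $\sigma^{-2}$-Lipschitz. Write $\bar\psi=\mathbb E_{\nu_1}\psi$. By (F1),
$$\nu_1(|\psi-\bar\psi|\ge u)\le3e^{-c_0\sigma^2u}.\tag{3}$$
Put $\lambda=c_0\sigma^2\bar\psi/24$. If $\lambda\le\omega$, then (3) gives $\psi\le\Theta$ with the required probability. So assume $\lambda>\omega$. Then $\psi\le2\bar\psi$ with probability at least $1-3e^{-\omega}$.

We claim that every $G\ge2\lambda$ with $\nu_1(g\le G)\ge e^{-\omega}$ satisfies
$$G\ge G_0:=\frac{\sigma\bar\psi\sqrt\lambda}{57s}.\tag{4}$$
Consider the convex function $\mathcal A(\theta)=\log\mathbb E_{\nu_1}e^{-\theta g}$ on $[0,\theta_0]$, where $\theta_0=\lambda/G\le\frac12$. Hölder's inequality gives $\mathcal A\le0$, and the choice of $G$ gives $\mathcal A\ge-\omega-\lambda\ge-2\lambda$. Hence $|\mathcal A'|\le6\lambda/\theta_0$ on the middle third of the interval. Some $\theta$ there therefore has
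$$\mathcal A''(\theta)\le36\lambda/\theta_0^2=36G^2/\lambda.$$

Let $\pi=e^{-\mathcal A(\theta)}\nu_1^{1-\theta}\nu_2^\theta$. This measure satisfies the hypothesis of Lemma 2, and $\operatorname{Var}_\pi g=\mathcal A''(\theta)$. By Hölder's inequality and (3),
$$\pi(\psi\le\bar\psi/2)\le e^{2\lambda}\,\nu_1(\psi\le\bar\psi/2)^{1/2}\le\sqrt3\,e^{-4\lambda}\le\tfrac12.$$
Lemma 2 now yields
$$\frac{\bar\psi}3\le\|\nabla g\|_{L_2(\pi)}\le\frac{19sG}{\sigma\sqrt\lambda},$$
which is (4).

If $G_0<4\lambda$, then $\bar\psi\le Cs^2$, and (2) follows from $\psi\le2\bar\psi$. Otherwise, apply the claim to $G=G_0/2$. It shows that, with probability at least $1-e^{-\omega}$,
$$g>G_0/2\ge\frac{\sigma^2\bar\psi^{3/2}}{Cs}.$$
Together with $\psi\le2\bar\psi$, this gives (2). ∎

*Proof of Theorem 1.* We have $\nu\le\sum_i\nu_i$. Take $\omega=\log(8k^3/\varepsilon)$. Let $A_i$ consist of the points $y$ such that:

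- $i$ is the first index maximizing $\nu_i(y)$;
- $\sum_{i'}\nu_{i'}(y)\le(2k/\varepsilon)\,\nu(y)$;
- (2) holds at $y$ for each of the functions $g_{i'}=\log(\nu_i/\nu_{i'})$.

The first condition gives (a), and also $g_{i'}(y)\ge0$. The second fails on $\nu$-mass at most $\varepsilon/2$. By Lemma 3 and the first condition, the third fails on total $\nu$-mass at most $4k^3e^{-\omega}=\varepsilon/2$.

To prove (b), fix $y\in A_i$ and $|v|\le2\rho$. Since each $V_{i'}$ is convex,
$$\nu(y+v)\le\nu_i(y)\,e^{-\langle\nabla V_i(y),v\rangle}\sum_{i'}\exp\big(-g_{i'}(y)+2\rho|\nabla g_{i'}(y)|\big).$$
By (2), each exponent in the sum is at most $1+(2\rho\Theta)^3$. Consequently
$$F(v):=V(y)-V(y+v)+\langle\nabla V_i(y),v\rangle+\frac{|v|^2}{2\sigma^2}\le3(2\rho\Theta)^3.$$
The function $F$ is convex by (F2), and $F(0)=0$. Thus $|F|\le3(2\rho\Theta)^3$ on the ball of radius $2\rho$, and $|\nabla F|\le48\Theta^3\rho^2$ on the ball of radius $\rho$.

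Finally, $\nabla V_i(y)+v/\sigma^2$ is within $|v|/\sigma^2$ of $\nabla V_i(y+v)$. This gives (b) with $\Gamma=49\Theta^3$. ∎

## 4 Synchronization

Let $\pi=e^{-U}$ be a smoothed piece. Write $X_t^x$ for its Langevin diffusion started at $x$, with one Brownian motion for all starting points. Suppose that $y$ solves the same equation with an extra drift $e(t)$, and $y(0)=x$. Since $\nabla U$ is monotone,
$$|y(T)-X^x_T|\le\int_0^T|e(t)|\,dt.\tag{5}$$

**Lemma 4 (Synchronization).** *For independent $x,a\sim\pi$,*
$$\mathbb E|X_T^x-X_T^a|^2\le2\kappa d\,e^{-T/(2\kappa)}.$$
*For fixed $x$ and $a$, the distance $|X_T^x-X_T^a|$ exceeds its mean by $u>0$ with probability at most $e^{-u^2/(16T)}$.*

*Proof.* Put $H=\nabla^2U$. For a smooth compactly supported vector field $w$, define
$$\mathcal E(w)=\mathbb E_\pi\big[\|\nabla w\|^2+\langle Hw,w\rangle\big],\qquad\delta w=\langle\nabla U,w\rangle-\operatorname{div}w.$$
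Integration by parts gives
$$\mathbb E(\delta w)^2=\mathbb E\big[\operatorname{tr}\big((\nabla w)^2\big)+\langle Hw,w\rangle\big]\le\mathcal E(w).$$
With $\bar w=\mathbb Ew$, it also gives
$$|\bar w|^2=\operatorname{Cov}\big(\delta w,\langle\bar w,x\rangle\big)\le|\bar w|\sqrt{\kappa\,\mathcal E(w)}.$$
Adding the Poincaré inequality for $w-\bar w$, we obtain
$$\mathbb E|w|^2\le2\kappa\,\mathcal E(w).\tag{6}$$

The Jacobian $J_t=\nabla_xX_t^x$ solves $\dot J_t=-H(X_t^x)J_t$. For matrix-valued $F\in L_2(\pi)$, put
$$\mathcal T_tF(x)=\mathbb E\big[J_t^{\mathsf T}F(X^x_t)J_t\big],\qquad\mathcal HF=HF+FH.$$
Differentiating the propagator of $J$ in its starting time and using the Markov property,
$$\mathcal T_t=P_t-\int_0^tP_u\,\mathcal H\,\mathcal T_{t-u}\,du.$$
Since $\mathcal H$ is bounded, $\mathcal T_t=e^{t(\mathcal L-\mathcal H)}$. The quadratic form of the self-adjoint operator $\mathcal H-\mathcal L$ is the sum of $\mathcal E$ over the columns of $F$, plus the nonnegative term $\mathbb E\langle FH,F\rangle$. By (6), $\|\mathcal T_t\|\le e^{-t/(2\kappa)}$. Therefore
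$$\mathbb E\|J_T\|^2=\langle I,\mathcal T_TI\rangle\le d\,e^{-T/(2\kappa)}.$$
The first claim follows by applying the Poincaré inequality to $x\mapsto X_T^x$, with the Brownian path fixed.

By (5), $X_T^x$ is a $\sqrt{2T}$-Lipschitz function of the Brownian path in the Cameron–Martin norm. The second claim follows from Gaussian concentration (F3). ∎

## 5 Learning algorithm: training

In this section the inputs have law $\nu=e^{-V}$, the $\sigma$-smoothing of an *arbitrary* probability measure.

### 5.1 Features

Fix a time $T\ge1$, a step $\eta=T/N$, and a $\zeta$-denoiser $b$ with $\zeta=\sqrt\eta$. Put $\Psi(x)=x-\eta b(x)$. The *free chain* moves from $x$ to $\Psi(x)+\sqrt{2\eta}\,Z$.

A *seed* is a sequence $\xi=(\xi_0,\dots,\xi_{2N-1})$ of independent standard Gaussian vectors. Given a seed, an anchor $a$ and an input $x$, set $z_0=a$, $y_0=x$, and
$$z_{j+1}=\Psi(z_j)+\sqrt{2\eta}\,\xi_j,\qquad y_{j+1}=\Psi(y_j)+\sqrt{2\eta}\,(\xi_j+v_j).$$
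For $j<N$ we take $v_j=0$. For $N\le j<2N$, we take $v_j$ to be the shortest vector for which
$$|y_{j+1}-z_{j+1}|\le\frac{2N-j-1}{N}\,|y_N-z_N|.\tag{7}$$
Thus $v_j$ depends only on $\xi_0,\dots,\xi_{j-1}$, and $y_{2N}=z_{2N}$. The *weight* of the path is
$$W_{a,\xi}(x)=\exp\Big(-\sum_j\langle v_j,\xi_j\rangle-\frac12\sum_j|v_j|^2\Big).$$

Reweighting the law of the seed by $W$ gives a probability measure $Q$. Under $Q$, the vectors $\xi'_j=\xi_j+v_j$ are independent standard Gaussians, so $y$ is a free chain. Write $\widehat Ph(x)$ for the expectation of $h$ after $2N$ free steps from $x$. For bounded $h$ and $M\ge1$, it follows that
$$\Big|\mathbb E_\xi\big[(W_{a,\xi}(x)\wedge M)\,h(z_{2N})\big]-\widehat Ph(x)\Big|\le\|h\|_\infty\Big(1-\mathbb E_\xi\big[W_{a,\xi}(x)\wedge M\big]\Big).\tag{8}$$
The coefficient $h(z_{2N})$ in (8) does not depend on $x$. This is what makes linear regression possible.

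### 5.2 Regression

The algorithm takes parameters $0<t\le T$ and $M\ge1$, and anchors $a_1,\dots,a_r$. Set
$$m=\Big\lceil\frac{2T}t\big\lceil4\log(1/\varepsilon)\big\rceil\Big\rceil,\qquad K=9^m,\qquad\tau=\frac\varepsilon K,\qquad\iota=\frac{3dT\sqrt\eta}{\sigma^2}.$$
The step $\eta$ must be small enough that $\iota\le\tau/2$. This implies $\eta\le\sigma^2$ and $T\zeta\le1$.

1. Draw $\ell=\lceil(rKM/\varepsilon^2)^2\rceil$ seeds $\xi^1,\dots,\xi^\ell$. Put $\phi_{pl}(x)=W_{a_p,\xi^l}(x)\wedge M$.
2. Let $p(x)$ be the first $p$ with $\frac1\ell\sum_l\phi_{pl}(x)\ge1-2\tau$. If there is none, call $x$ *unassigned*.
3. For $w\in[-K,K]^{r\times\ell}$, put $f_w(x)=\frac1\ell\sum_lw_{p(x)l}\,\phi_{p(x)l}(x)$, with $f_w=0$ at unassigned points.
4. Draw $n=\lceil4r(KM/\varepsilon)^2\rceil$ examples, and minimize the empirical risk of $f_w$ to within $\varepsilon$. Output the result, clipped to $[0,1]$.

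Step 4 is a convex problem that the subgradient method solves. The total running time is polynomial in $d,r,K,M,N$ and $1/\varepsilon$.

**Theorem 5 (Risk bound for every distribution).** *Let $\alpha$ be the $\nu$-mass of the unassigned points. For every measurable $f:\mathbb R^d\to[0,1]$,*
$$\mathbb ER(\hat f)\le R(f)+\|f-P_tf\|_{L_1(\nu)}+\mathbb E\alpha+7\varepsilon.$$

The learner can estimate $\alpha$ from unlabeled data. The proof needs two lemmas.

**Lemma 6 (Extrapolation).** *There is an $h$ with $\|h\|_\infty\le K$ and $\|P_tf-P_{2T}h\|_{L_2(\nu)}\le\varepsilon$.*

*Proof.* Let
$$q(z)=\sum_{i\ge m}\binom{2m}iz^i(1-z)^{2m-i}.$$
Then $q(z)=z^mq_0(z)$, where the absolute values of the coefficients of $q_0$ sum to at most $3^{2m}=K$. Put $\theta=2T/m$ and $h=q_0(P_\theta)P_tf$. Then $\|h\|_\infty\le K$ and $P_{2T}h=q(P_\theta)P_tf$.

Let $j=\lceil4\log(1/\varepsilon)\rceil$, so that $t\ge j\theta$ and $m\ge j$. By the spectral theorem, it suffices to show that $z^j(1-q(z))\le\varepsilon$ on $[0,1]$. For $z\le\frac34$ we have $z^j\le\varepsilon$. For $z\ge\frac34$, Hoeffding's inequality gives $1-q(z)\le e^{-m/4}\le\varepsilon$. ∎

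We interpolate the free chain in continuous time by
$$dy(u)=-b(y(\underline u))\,du+\sqrt2\,dB_u,$$
where $\underline u$ is $u$ rounded down to a multiple of $\eta$.

**Lemma 7 (Discretization).** *Started from $\nu$, the interpolated free chain and the Langevin diffusion on $[0,2T]$ are within $\iota$ in total variation.*

*Proof.* By (F2),
$$\mathbb E_\nu\|\nabla^2V\|^2\le\sigma^{-4}(d+\mathbb E|Z|^4)\le4d^2\sigma^{-4}.$$
By (F4), the stationary diffusion therefore satisfies
$$\mathbb E|\nabla V(X_u)-b(X_{\underline u})|^2\le2\zeta^2+16\eta d^2\sigma^{-4}.$$
By (F6), the relative entropy of the two path laws is at most $9T\eta d^2\sigma^{-4}$. Pinsker's inequality completes the proof. ∎

*Proof of Theorem 5.* Take $h$ from Lemma 6. Lemma 7 gives $\|\widehat Ph-P_{2T}h\|_{L_1(\nu)}\le2K\iota\le\varepsilon$. Hence
$$R(\widehat Ph)\le R(f)+\|f-P_tf\|_{L_1(\nu)}+2\varepsilon.$$

Let $w^*_{pl}$ be the value of $h$ at the end of the path from $a_p$ with seed $\xi^l$. Fix $x$. Let $e_p$ and $e'_p$ be the absolute deviations of $\frac1\ell\sum_l\phi_{pl}(x)$ and $\frac1\ell\sum_lw^*_{pl}\phi_{pl}(x)$ from their means. Then $\mathbb Ee_p\le M/\sqrt\ell$ and $\mathbb Ee'_p\le KM/\sqrt\ell$.

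If $x$ is assigned, (8) gives
$$|f_{w^*}(x)-\widehat Ph(x)|\le2K\tau+\sum_p(Ke_p+e'_p),$$
and the right-hand side has mean at most $3\varepsilon$. If $x$ is unassigned, the loss is at most $1$. Thus $\mathbb ER(f_{w^*})\le R(\widehat Ph)+3\varepsilon+\mathbb E\alpha$.

Given the seeds, $f_w$ is linear in $w$. The parameter has norm at most $K\sqrt{r\ell}$, and the feature vector has norm at most $M/\sqrt\ell$. The Rademacher complexity of the class is therefore at most $KM\sqrt{r/n}\le\varepsilon/2$. By symmetrization and contraction, step 4 loses at most $2\varepsilon$ in expectation, including the optimization error. Clipping does not increase the risk. ∎

## 6 Learning algorithm: guarantees

**Theorem 8 (Covered distributions).** *Let the inputs have law $\nu$, the $\sigma$-smoothing of a measure $\mu$ covered by $k$ pieces. Given $k$ and a denoiser for $\mu$ at level $\sigma$, the class $\widetilde{\mathrm{Lip}}_L(\nu)$ can be learned to accuracy $\varepsilon$ with time and sample size*
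$$\exp\left(\Big(\frac{L\log(2kd)}{\varepsilon\sigma}\Big)^{C}\right).$$

**Theorem 9 (Log-concave distributions).** *Let the inputs have a log-concave density $\mu$ with covariance at most $I$. Given a denoiser for $\mu$ at level $\varepsilon/(CL)$, the class $\mathrm{BV}_L(\mu)$ can be learned to accuracy $\varepsilon$ with time and sample size*
$$(d/\varepsilon)^{CL^2\varepsilon^{-2}\log(1/\varepsilon)}.$$

Both follow from Theorem 5 once we bound the unassigned mass.

### 6.1 Few points are unassigned

Suppose that $\nu$ is $(k,\Gamma)$-locally convex. Choose
$$T=2\kappa\log\frac{8\kappa dk^4}{\varepsilon^2},\qquad r=\Big\lceil\frac{2k}{\varepsilon^2}\Big\rceil,$$
and take the least $N$ for which $\iota\le\tau\varepsilon^2/(256k)$. Put $\beta(\rho)=\Gamma\rho^2+\zeta$, and define
$$\rho_0=\sqrt{18T\log\frac{512k^2}{\tau\varepsilon^2}},\qquad\rho_1=3+4\sqrt{T\log(4/\tau)}+2T\beta(\rho_0),$$
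$$S_0=\frac{\big(\rho_1+2T\beta(\rho_0+\rho_1)\big)^2}{2T},\qquad M=\frac{2e^{S_0}}\tau.$$
If $\Gamma=0$, then $M\le C\tau^{-17}$. In general, $\log M$ is polynomial in $\Gamma$, $T$ and $\log(k/\tau)$.

**Lemma 10 (Random anchors suffice).** *With these parameters, and anchors drawn independently from $\nu$, we have $\mathbb E\alpha\le5\varepsilon$.*

*Proof.* **Most pairs are good.** Call a path $y$ on $[0,2T]$ that starts in $A_i$ *regular* if it stays within distance $\rho_0$ of $A_i$ and
$$\int_0^T|y(u)-y(\underline u)|\,du\le\sigma^2.$$
For the stationary diffusion, the first condition fails with probability at most $4ke^{-\rho_0^2/(18T)}$, by (F5) applied to each $\operatorname{dist}(\cdot,A_i)$. The second fails with probability at most $T\sqrt{2d\eta}/\sigma^2\le\iota$, by (F4). By Lemma 7, the free chain from $\nu$ starts in $\bigcup_iA_i$ and is irregular with probability at most $\tau\varepsilon^2/(64k)$.

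Call a pair $(x,a)\in A_i\times A_i$ *good* if:

- the free chains from $x$ and from $a$ are each irregular with probability at most $\tau/8$;
- the diffusion of $\nu_i$ satisfies $\mathbb E|X_T^x-X_T^a|\le1$.

By Markov's inequality, the first condition excludes $\nu\otimes\nu$-mass at most $\varepsilon^2/(4k)$. By (a) and Lemma 4, the second excludes mass at most $2\kappa dk^3e^{-T/(2\kappa)}=\varepsilon^2/(4k)$.

**Good pairs have small weights.** Fix a good pair and work under $Q$. Then $y$ is a free chain throughout, and up to step $N$ so is $z$, with the same noise. Interpolate both using a common Brownian motion.

On a regular path, the drift differs from $-\nabla V_i(y(u))$ by at most
$$\beta(\rho_0)+\sigma^{-2}|y(u)-y(\underline u)|.$$
By (5), its position at time $T$ is within $T\beta(\rho_0)+1$ of the diffusion of $\nu_i$. Combine this with the tail bound of Lemma 4. With probability at least $1-\tau/2$, the path $y$ is regular and $|y_N-z_N|\le\rho_1$.

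On this event, (7) keeps both paths within $\rho_0+\rho_1$ of $A_i$ for $j\ge N$. The map $x\mapsto x-\eta\nabla V_i(x)$ is $1$-Lipschitz, so
$$|\Psi(y_j)-\Psi(z_j)|\le|y_j-z_j|+2\eta\beta(\rho_0+\rho_1).$$
Since $v_j$ is the shortest vector satisfying (7),
$$\sqrt{2\eta}\,|v_j|\le\rho_1/N+2\eta\beta(\rho_0+\rho_1).$$
Therefore $S:=\sum_j|v_j|^2\le S_0$.

The variable $We^{-S}=\exp\big(-\sum_j\langle v_j,\xi'_j\rangle-S/2\big)$ has mean $1$ under $Q$. Markov's inequality gives $Q(W>M,\ S\le S_0)\le\tau/2$. We conclude that
$$1-\mathbb E_\xi\big[W_{a,\xi}(x)\wedge M\big]\le Q(W>M)\le\tau.\tag{9}$$

**Finishing up.** Discard three sets of inputs, each of mass at most $\varepsilon$:

- those outside $\bigcup_iA_i$;
- those in a set $A_i$ of mass less than $\varepsilon/k$;
- those $x\in A_i$ for which the points $a\in A_i$ with $(x,a)$ not good have mass above $\varepsilon/(2k)$.

Any remaining $x$ forms a good pair with a random anchor with probability at least $\varepsilon/(2k)$. It does so with one of the $r$ anchors except with probability $e^{-1/\varepsilon}\le\varepsilon$. Given such an anchor, (9) shows that $x$ is unassigned with probability at most $M/(\tau\sqrt\ell)\le\varepsilon$. ∎

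### 6.2 Covered distributions

*Proof of Theorem 8.* A function in $\widetilde{\mathrm{Lip}}_L(\nu)$ is $L/\varepsilon$-Lipschitz outside a set of mass $\varepsilon$. By Lipschitz extension, it is within $\varepsilon$ in $L_1(\nu)$ of an $L/\varepsilon$-Lipschitz function $f:\mathbb R^d\to[0,1]$. Take $t=\varepsilon^4/L^2$. Then $\|f-P_tf\|_{L_1(\nu)}\le\varepsilon$ by (F4).

Theorem 1, Lemma 10 and Theorem 5 bound the excess risk by $14\varepsilon$. The quantities $\Gamma,T,m,\log N$ and $\log M$ are all polynomial in $L\log(2kd)/(\varepsilon\sigma)$. Rescaling $\varepsilon$ completes the proof. ∎

When the inputs are noiseless, the learner can add the noise itself. This gives a guarantee that makes no reference to a function class.

**Corollary 11.** *Let the inputs have any law $\mu$ covered by $k$ pieces. Let $R^*_\sigma$ be the least risk of any predictor of $Y$ from $X+\sigma Z$. Given a denoiser at level $\sigma/\sqrt2$, one can achieve expected risk $R_\sigma^*+\varepsilon$ in time $\exp\big(\mathrm{poly}(\log(kd),1/\varepsilon,1/\sigma)\big)$.*

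*Proof.* Add noise of level $\sigma/\sqrt2$ to all training and test inputs. For any $h:\mathbb R^d\to[0,1]$, the function $y\mapsto\mathbb Eh(y+\sigma Z/\sqrt2)$ is $1/\sigma$-Lipschitz. By Jensen's inequality, its risk on these inputs is at most the risk of $h$ on $X+\sigma Z$. Apply Theorem 8. ∎

### 6.3 Log-concave distributions

*Proof of Theorem 9.* It suffices to compete with a smooth Lipschitz $f$ satisfying $\mathbb E_\mu|\nabla f|\le L$. Take $\sigma=\varepsilon/L$ and $t=\sigma^2$. Train on the examples $(X+\sigma Z,Y)$, and output $x\mapsto\hat f(x+\sigma Z')$ for a fresh Gaussian $Z'$.

Put $\tilde f(y)=\mathbb E[f(X)\mid X+\sigma Z=y]$. By (F2), the conditional law of $X$ is a $\sigma$-Lipschitz image of the Gaussian. So (F3) gives
$$\mathbb E|f(X)-\tilde f(X+\sigma Z)|\le\sqrt{\pi/2}\;\sigma L$$
and
$$|\nabla\tilde f(y)|=\sigma^{-2}\big|\operatorname{Cov}(f(X),X\mid y)\big|\le\mathbb E\big[\,|\nabla f(X)|\;\big|\;y\,\big].$$
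Thus $\mathbb E_\nu|\nabla\tilde f|\le L$. Since $\nu$ is log-concave, (F4) gives $\|\tilde f-P_t\tilde f\|_{L_1(\nu)}\le\sqrt2\,\sigma L$.

Apply Theorem 5 and Lemma 10 to $\tilde f$, with $k=1$ and $\Gamma=0$. The expected risk is at most
$$R(f)+3\sigma L+12\varepsilon.\tag{10}$$
Here $T=O(\log(d/\varepsilon))$ and $m=O(TL^2\varepsilon^{-2}\log(1/\varepsilon))$. The quantities $K,M$ and $N$ are all $e^{O(m)}$. Rescaling $\varepsilon$ completes the proof. ∎

**Remark.** Let $\mu$ be uniform or Gaussian on a convex body, given by a membership oracle and the usual inner and outer balls. The law of $X$ given $X+\sigma Z$ is then a truncated Gaussian. Its mean can be estimated in polynomial time by sampling [25]. Rounding queries to a fine grid and storing the answers simulates a fixed denoiser, with negligible probability of failure. So a membership oracle suffices for Theorem 9.

**Corollary 12.** *Let $\mu=\sum_{i\le k}w_i\mu_i$ be a mixture of pieces with densities. Suppose that the learner can evaluate each $w_i\mu_i$ and has a denoiser for each $\mu_i$. Then the bound of Theorem 9, multiplied by $\mathrm{poly}(k)$, holds for $\mathrm{BV}_L(\mu)$.*

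*Proof.* Send each training or test input $x$ to component $i$ with probability $w_i\mu_i(x)/\mu(x)$. Learn separately on each component of weight at least $\varepsilon/k$. The bound (10) is linear in the average gradient, so it can be averaged over the components. ∎

## 7 Learning without access to the distribution

**Theorem 13 (Two pieces are hard).** *Let $d$ be large, and consider any algorithm that sees only $e^{\sqrt d/2000}$ examples. There is an example distribution, whose marginal is an equal mixture of two Gaussians conditioned on convex bodies, on which the algorithm's expected risk exceeds that of some $1$-Lipschitz function $f:\mathbb R^d\to[0,1]$ by at least $1/3$.*

Both components have covariance at most $I$, so Corollary 12 applies to these distributions.

*Proof.* Write $\gamma$ for the standard Gaussian measure, and $\varphi$ and $\bar\Phi$ for the normal density and upper tail. Set
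$$R_0=\frac{\sqrt d}2,\qquad u_0^2=\frac{\sqrt d}{100},\qquad\lambda=\frac{\sqrt d}{\bar\Phi(u_0)}.$$
Draw a Poisson process of vectors $a$ with intensity $\lambda\gamma$. Let
$$\Omega=\{x:\ |x|\le R_0,\ \langle a,x\rangle\le u_0R_0\text{ for all }a\}.$$
Put $H_x=\{a:\langle a,x\rangle>u_0R_0\}$. A point with $|x|\le R_0$ lies in $\Omega$ with probability $e^{-\chi(|x|)}$, where $\chi(R)=\lambda\bar\Phi(u_0R_0/R)\le\sqrt d$. Let $\bar\mu$ be the probability measure on the ball proportional to $e^{-\chi(|x|)}\gamma$.

Take independent copies $\Omega_0,\Omega_1$ of $\Omega$. An example consists of a fair bit $Y$ and a point $X$ drawn from $\gamma$ conditioned on $\Omega_Y$.

**The examples carry no information.** Let $n\le e^{u_0^2/20}+1$. Draw $n$ points from $\gamma$ conditioned on $\Omega$, and average over $\Omega$. Let $E$ be the event that given points $x_1,\dots,x_n$ all lie in $\Omega$. The density of the sample with respect to $\bar\mu^{\otimes n}$ is
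$$\mathbb P(E)\,e^{\sum_i\chi(|x_i|)}\;\mathbb E\left[\Big(\frac{\mathbb E\gamma(\Omega)}{\gamma(\Omega)}\Big)^n\,\middle|\,E\right]\ge\left(\frac{\mathbb E\gamma(\Omega)}{\mathbb E[\gamma(\Omega)\mid E]}\right)^n.\tag{11}$$
Here we used $\gamma(\bigcup_iH_{x_i})\le\sum_i\gamma(H_{x_i})$ and Jensen's inequality. Conditioning on $E$ removes $\bigcup_iH_{x_i}$ from the Poisson process, so
$$\frac{\mathbb E[\gamma(\Omega)\mid E]}{\mathbb E\gamma(\Omega)}=\mathbb E_{y\sim\bar\mu}\exp\Big(\lambda\gamma\Big(H_y\cap\bigcup_iH_{x_i}\Big)\Big).$$
If the angle between $y$ and $x_i$ is at least $\pi/3$, then
$$\lambda\gamma(H_y\cap H_{x_i})\le\lambda\bar\Phi(2u_0/\sqrt3)\le\sqrt d\,e^{-u_0^2/6}.$$
Some angle is smaller with probability at most $ne^{-d/8}$, and the exponent never exceeds $\sqrt d$. The ratio is therefore at most
$$\exp\big(n\sqrt d\,e^{-u_0^2/6}\big)+ne^{\sqrt d-d/8}=1+o(1/n).$$
So (11) is at least $1-o(1)$ everywhere.

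Apply this to each body, conditionally on the labels. The training examples together with a test example are within $o(1)$ in total variation of independent draws from $\bar\mu$ with independent fair labels. Every algorithm thus has average risk at least $\frac12-o(1)$.

**A Lipschitz function fits the labels.** Let $f=\min\{1,\operatorname{dist}(\cdot,\Omega_0)\}$. It vanishes on $\Omega_0$. A point with label $1$ is independent of $\Omega_0$, and its law is within $o(1)$ of $\bar\mu$. So it suffices to show that an independent $x\sim\bar\mu$ has $f(x)=1$ with probability $1-o(1)$.

For $R\le R_0$ we have
$$R\chi'(R)\le\lambda u_0\varphi(u_0)\le\sqrt d\,(u_0^2+1)\le d/4.$$
The radial density of $\bar\mu$ is proportional to $R^{d-1}e^{-R^2/2-\chi(R)}$, so its logarithmic derivative is at least $d/(3R)$. Hence $|x|\ge(1-d^{-2/3})R_0$ with probability $1-o(1)$. In that case $u:=u_0R_0/|x|=u_0+o(1/u_0)$.

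Consider the vectors $a$ defining $\Omega_0$ that satisfy
$$u+1/u_0\le\langle a,x/|x|\rangle\le u+2/u_0.$$
Their number is Poisson with mean $(e^{-1}-e^{-2}+o(1))\sqrt d$. With probability $1-o(1)$ there are at least $q=\lfloor\sqrt d/5\rfloor$ of them. Let $v$ be the sum of $q$ of them, chosen at random. Their components orthogonal to $x$ are independent Gaussians, so with probability $1-o(1)$,
$$|v|^2\le4q^2u_0^2+2qd\le3qd.$$
Every $y\in\Omega_0$ has $\langle v,x-y\rangle\ge q|x|/u_0$. Therefore
$$\operatorname{dist}(x,\Omega_0)\ge\frac{q|x|}{u_0\sqrt{3qd}}\ge\frac{\sqrt q}{4u_0}\ge1.$$

The excess risk, averaged over $\Omega_0$ and $\Omega_1$, is thus at least $\frac12-o(1)$. Some choice of the two bodies does at least as well as the average. ∎

## Appendix A. Miscellaneous inequalities

**(F1) Poincaré inequality and concentration.** Every piece satisfies $\operatorname{Var}F\le C\,\mathbb E|\nabla F|^2$ [5, 8]. Smoothing adds at most $\sigma^2$ to the constant. Consequently, for a universal $c_0>0$, every $1$-Lipschitz $F$ on a smoothed piece satisfies $\mathbb P(|F-\mathbb EF|\ge u)\le3e^{-c_0u}$ [4].

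This is our only use of [5, 8]. With the earlier bound $\kappa=O(\log d)$ of [21], Theorem 8 is unchanged and Theorem 9 becomes quasi-polynomial.

**(F2) Smoothing.** For any $\mu$,
$$\nabla^2V(y)=\sigma^{-2}\big(I-\operatorname{Cov}(Z\mid X+\sigma Z=y)\big)\preceq\sigma^{-2}I.$$
If $\mu$ is log-concave, then $V$ is convex by Prékopa's theorem. The law of $X$ given $X+\sigma Z$ is then a $\sigma$-Lipschitz image of a standard Gaussian, by Caffarelli's theorem [9].

**(F3) Gaussian inequalities** [23]. Lipschitz functions $F,G$ of a standard Gaussian vector satisfy
$$\mathbb E|F-\mathbb EF|\le\sqrt{\pi/2}\;\mathbb E|\nabla F|,\qquad|\operatorname{Cov}(F,G)|\le\|G\|_{\mathrm{Lip}}\,\mathbb E|\nabla F|.$$
The second follows from the Gaussian covariance identity. Also,
$$\mathbb P(F\ge\mathbb EF+u)\le e^{-u^2/(2\|F\|_{\mathrm{Lip}}^2)},$$
and this remains true on Wiener space with the Cameron–Martin norm.

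**(F4) Semigroup estimates.** For the stationary Langevin diffusion, the spectral theorem gives
$$\mathbb E|F(X_t)-F(X_0)|^2\le2t\|\nabla F\|_2^2,\qquad\|F-P_tF\|_2^2\le t\|\nabla F\|_2^2.$$
If $V$ is convex, then also $\|F-P_tF\|_1\le\sqrt{2t}\,\|\nabla F\|_1$ [24].

**(F5) Maximal inequality.** For the stationary diffusion and a $1$-Lipschitz $F$,
$$\mathbb P\Big(\sup_{t\le S}|F(X_t)-F(X_0)|\ge\rho\Big)\le4e^{-\rho^2/(9S)}.$$
Indeed, the Lyons–Zheng decomposition [26] writes the increment as $\frac12(M_t+M'_{S-t}-M'_S)$. Here $M$ and $M'$ are continuous martingales started at $0$, each of quadratic variation at most $2S$. One of them must reach $2\rho/3$ in absolute value.

**(F6) Girsanov's bound.** Consider two well-posed equations with the same initial law, noise $\sqrt2\,dB$, and adapted drift functionals $e$ and $e'$. The relative entropy of the first path law with respect to the second is at most $\frac14\mathbb E\int|e-e'|^2\,dt$, with the expectation under the first law. See, for example, [11].

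## Appendix B. Illustrative examples and discussion

**Comparing the classes.** Let $\mu$ have a density, and put $f_u(x)=\inf_y\big(f(y)+u|x-y|\big)$. This function is $u$-Lipschitz, satisfies $0\le f_u\le f$, and equals $f$ wherever $\Lambda_f\le u$. Hence $|\nabla f_u|\le\min(u,\Lambda_f)$ almost everywhere. Mollifying and letting $u\to\infty$ shows that $\overline{\mathrm{Lip}}_L(\mu)\subseteq\mathrm{BV}_L(\mu)$.

Taking $u=L/\varepsilon$ shows that every member of $\widetilde{\mathrm{Lip}}_L(\mu)$ is within $\varepsilon$ of $\mathrm{BV}_{L\log(e/\varepsilon)}(\mu)$. So Theorem 9 covers both classes of [3].

If a closed set $A$ has $\mu$-Minkowski content at most $L$, the functions $(1-u\operatorname{dist}(\cdot,A))_+$ show that $\mathbf 1_A\in\mathrm{BV}_L(\mu)$.

**Low-degree polynomials do not suffice.** Let the coordinates be independent with density $\frac12e^{-|x|}$, which gives a piece after rescaling by $\sqrt2$. Put
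$$\psi(x)=\min\{1,(|x|-\log d)_+\},\qquad f(x)=\prod_{i=1}^d\big(1-\psi(x_i)\big).$$
Then $\mathbb E|\nabla f|\le1$. The function $f$ takes each of the values $0$ and $1$ with probability bounded below, so $\operatorname{Var}f\ge c$ for a universal $c>0$.

Under a log-concave measure, polynomials of degree $j$ satisfy $\|P\|_4\le C^j\|P\|_1$ (Bourgain's inequality; see [6]). Since $\|\psi\|_{4/3}\le d^{-3/4}$, the projection of $\psi$ onto such polynomials has squared norm at most $C^{2j}d^{-3/2}$. By the product structure, the projection of $f-\mathbb Ef$ onto polynomials of degree at most $j$ has squared norm at most
$$(1+C^{2j}d^{-3/2})^d-1.$$
For $j\le c'\log d$, with $c'$ small enough, this forces $\operatorname{Cov}(f,P)=o(1)$ whenever $\|P\|_1\le2$. But $\|f-P\|_1\le c/2$ would give $\operatorname{Cov}(f,P)\ge c/2$.

Approximating $f$ to constant accuracy therefore requires degree $\Omega(\log d)$, and regression on all monomials of that degree takes time $d^{\Omega(\log d)}$. Theorem 9 learns this function in polynomial time.

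**What remains open.** The lower bound of Theorem 13 uses two pieces and noiseless inputs. It does not show that the denoiser is necessary in Theorem 8 or in Theorem 9. We also do not know whether the bound of Theorem 8 can be made polynomial in $kd$.
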